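# Ensemble Tightness of Cost-Constrained Random Coding on General Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cost-constrained random coding over memoryless channels with arbitrary alphabets and a possibly mismatched decoding metric. An achievable rate and error exponent for this ensemble are well known, but matching converses have been confined to finite alphabets and to special Gaussian settings. We prove that both expressions are tight under either of two conditions. The first is a non-degeneracy condition that places no restriction on the tails of the metric, and the second is a light-tail condition that covers the degenerate cases. We also give a channel, satisfying neither condition, on which the ensemble strictly outperforms both expressions.

## I. Introduction

Random coding bounds are most informative when they are *ensemble-tight*, meaning that the random code performs no better than the bound. This is especially so in mismatched decoding, where the capacity is unknown in general and an ensemble converse is often the only converse available [1].

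On continuous alphabets, the standard substitute for constant-composition coding is the *cost-constrained ensemble*, in which the empirical averages of finitely many functions are held close to their means. It was used by Gallager [2] for channels with input constraints, by Ganti, Lapidoth and Telatar [3] to achieve the LM rate, and by Scarlett, Martinez and Guillén i Fàbregas [4] to obtain an error exponent. The exponent is shown in [4] to be tight on finite alphabets, using the method of types. The derivation given there for general alphabets proves achievability only, and to our knowledge the converse has remained open, for the rate as well as the exponent.

The obstacle is that an incorrect codeword must do two things at once. It must make a large deviation in the metric, and its costs must end in a window of bounded width. Our contributions are as follows:

- We show that the exponent of [4] is exact at every positive rate, under either a non-degeneracy condition or a light-tail condition (Theorem 1).
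- Under the same conditions, we show that the corresponding LM-type rate is the exact threshold of the ensemble, with a strong converse in the non-degenerate case (Theorem 2).
- We show that both statements can fail when the two conditions are dropped (Theorem 3).

### A. Problem Setup

Let $W$ be a memoryless channel between measurable spaces $\mathcal X$ and $\mathcal Y$. Let $Q$ be an input distribution, let $q:\mathcal X\times\mathcal Y\to[0,\infty)$ be a decoding metric, and let $a:\mathcal X\to\mathbb R^L$ be a vector of costs. All functions are measurable. We write $P_0=Q\times W$, and assume throughout that for $(X,Y)\sim P_0$:

- the mutual information $I(X;Y)$ is finite;
- $q(X,Y)>0$ almost surely;
- $a(X)$ has mean zero and a finite, non-singular covariance matrix.

Finite second moments of the costs are also assumed in [4]. The rest of the last assumption is arranged by centering the costs and discarding linearly dependent ones.

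Given a bounded Borel set $\mathcal W\subset\mathbb R^L$, called the *window*, define
$$
\mathcal D_n=\{\boldsymbol x: a^n(\boldsymbol x)\in\mathcal W\},\qquad a^n(\boldsymbol x)=\sum_{i=1}^n a(x_i),\qquad \mu_n=Q^n(\mathcal D_n).
$$
The codebook consists of $M=\lceil e^{nR}\rceil$ independent codewords, each drawn from $Q^n$ conditioned on $\mathcal D_n$. The ensemble of [4] takes $\mathcal W$ to be a sufficiently large cube, and Gallager's takes it to be an interval $[-\delta,0]$. The case $L=0$ is i.i.d. coding.

The decoder selects the codeword maximizing $q^n(\boldsymbol x,\boldsymbol y)=\prod_i q(x_i,y_i)$, and ties count as errors. Let $\overline{\boldsymbol X}$ be an independent codeword, and set $\pi(\boldsymbol x,\boldsymbol y)=\mathbb P[q^n(\overline{\boldsymbol X},\boldsymbol y)\ge q^n(\boldsymbol x,\boldsymbol y)]$. The average error probability is
$$
\bar p_e(n,R)=\mathbb E\big[1-(1-\pi(\boldsymbol X,\boldsymbol Y))^{M-1}\big],\tag{1}
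$$
which lies between one half and one times $\mathbb E[\min\{1,(M-1)\pi(\boldsymbol X,\boldsymbol Y)\}]$.

### B. Related Work

For discrete memoryless channels and maximum-likelihood decoding, ensemble tightness is due to Gallager [5] for i.i.d. codes and to D'yachkov [6] for constant-composition codes. Merhav, Kaplan, Lapidoth and Shamai [7] proved the ensemble converse for the LM rate. The closest result to ours is [4, Thm. 2], the finite-alphabet case of Theorem 1. On continuous alphabets, Lapidoth [8] proved an ensemble converse for Gaussian codebooks with nearest-neighbor decoding. Later work on cost-constrained ensembles, such as [9], again gives achievability only when the input is continuous.

Without cost constraints, conditional large deviations of this kind are treated by Dembo and Kontoyiannis [10], and their behavior in boundary cases by Harrison [11]. Our handling of boundary cases uses facial reduction [12], [13]. Our local estimates are versions of classical results of Esseen [14] and Stone [15]. The feedback rule in Appendix D is borrowed from Blackwell's approachability theorem [16].

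### C. Notation

Logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $[t]^+=\max\{t,0\}$. Unless a different law is specified, $(X,Y,\overline X)\sim P_0\times Q$. For $z\in\mathbb R^{L+1}$, we write $z=(z_a,z_q)$ with $z_a\in\mathbb R^L$ and $z_q\in\mathbb R$. Whenever the metrics involved are positive, we set
$$
\psi(x,y)=\big(a(x),\log q(x,y)\big),\qquad \Delta(x,y,\bar x)=\psi(\bar x,y)-\psi(x,y).
$$
Finally, $\Theta=\mathbb R^L\times[0,\infty)$, and its elements are written as $\theta=(\bar r,s)$.

## II. The Achievable Rate and Exponent

We begin by recalling the known bounds. For $\theta\in\Theta$, define
$$
g_\theta(x,y)=\int_{\{\bar x:\,q(\bar x,y)>0\}} e^{\theta\cdot\Delta(x,y,\bar x)}\,Q(d\bar x)
=\frac{\mathbb E\big[q(\overline X,y)^s e^{\bar r\cdot a(\overline X)}\big]}{q(x,y)^s e^{\bar r\cdot a(x)}},
$$
with the convention $0^0=0$ in the last expression. The rate and the exponent are
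$$
I_{\rm cost}=\sup_{\theta\in\Theta}\mathbb E[-\log g_\theta(X,Y)],\tag{2}
$$
$$
E_r(R)=\sup_{\rho\in[0,1]}\{E_0(\rho)-\rho R\},\qquad
E_0(\rho)=\sup_{\theta\in\Theta,\ r\in\mathbb R^L}-\log\mathbb E\big[e^{r\cdot a(X)}g_\theta(X,Y)^\rho\big],\tag{3}
$$
where $E_0(0)=0$. The expectation in (2) is well defined in $[-\infty,\infty)$, as we verify after Lemma 4. Optimizing (2) over the costs gives the LM rate.

**Lemma 1** (Achievability [3], [4]). *There exists $\delta_0$ such that, if $\mathcal W$ contains a ball of radius $\delta_0$, then $\liminf_n-\frac1n\log\bar p_e(n,R)\ge E_r(R)$ for all $R>0$, and $\bar p_e(n,R)\to0$ for all $R<I_{\rm cost}$.*

A short proof in our notation is included in Appendix A.

## III. Ensemble Tightness

### A. Main Results

We consider the following two conditions.

**(C1)** *Non-degeneracy.* There is no nonzero $\theta\in\Theta$ such that $\theta\cdot\Delta(X,Y,\overline X)\le0$ almost surely on the event $\{q(\overline X,Y)>0\}$.

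**(C2)** *Light tails.* We have $\mathbb E[e^{r\cdot a(X)}g_\theta(X,Y)]<\infty$ for all $r\in\mathbb R^L$ and $\theta\in\Theta$.

Condition (C1) fails when the transmitted symbol always maximizes some fixed combination of the log-metric and the costs. If the channel has a positive transition density, that combination must then be constant in $x$. So for such channels, (C1) holds unless $\log q(x,y)=b(y)+r\cdot a(x)$ almost everywhere, in which case the decoder ignores its output.

Degenerate metrics do arise, for instance in erasures-only decoding. These are covered by (C2), which holds whenever $a(X)$ and $q(\overline X,Y)/q(X,Y)$ are bounded. In particular, (C2) always holds on finite alphabets.

**Theorem 1** (Exact Exponent). *Suppose that (C1) or (C2) holds. There exists $\delta_1=\delta_1(Q,W,q,a)$ such that, for every window containing a ball of radius $\delta_1$ and every $R>0$,*
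$$
\lim_{n\to\infty}-\frac1n\log\bar p_e(n,R)=E_r(R).
$$

**Theorem 2** (Exact Rate). *In the setting of Theorem 1, if $R>I_{\rm cost}$, then $\liminf_n\bar p_e(n,R)>0$. Under (C1), we moreover have $\bar p_e(n,R)\to1$.*

We outline the argument here and give the details in Appendices B–E. Convex duality supplies a joint law for the transmitted symbol, the output and a competing symbol, under which the competitor matches the transmitted codeword in cost and metric *on average*. Using this law on most coordinates leaves a discrepancy of order $o(n)$, which is far larger than the window.

We remove the discrepancy on a reserved block of $\epsilon n$ coordinates. There, the competitor mostly imitates the transmitted symbols, and occasionally makes a move directed against the current discrepancy. This brings the discrepancy down to a constant at a probability cost of $e^{-O(\epsilon n)}$. The imitation step is where finite mutual information is used, and it takes the place of moment assumptions on the metric.

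### B. A Channel Where Tightness Fails

**Theorem 3** (Non-Tightness). *There exist $(Q,W,q,a)$, with countable alphabets and $L=1$, and an interval of rates $R>I_{\rm cost}$ on which $E_r(R)=0$, but $\bar p_e(n,R)$ decays exponentially for every window containing a ball of radius $\delta_0$.*

*Proof.* Let $X=(U,N)$ and $Y=(UB,N)$. Here $U$, $B$ and $N$ are independent, $U$ and $B$ are uniform on $\{0,1\}$, and $P_N(j)\propto(1+|j|)^{-4}$ for $j\in\mathbb Z$. Take $a(u,j)=u-\frac12+j$. Set $q(x,y)=1$ if $W(y|x)>0$, and $q(x,y)=\frac12$ otherwise. The standing assumptions hold.

Since $q\ge\frac12$ and $N$ has no exponential moment of either sign, we have $g_\theta=\infty$ whenever $\bar r\ne0$. For $\bar r=0$, we have $g_\theta(x,y)\ge Q\{\bar x:W(y|\bar x)>0\}$. Therefore
$$
I_{\rm cost}\le H(N)+\tfrac14\log2 .
$$
Jensen's inequality gives $E_0(\rho)\le\rho I_{\rm cost}$, so $E_r(R)=0$ above this rate.

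The transmitted codeword always has $q^n=1$. The error event is thus unchanged if $q$ is replaced by $q'(x,y)=\mathbb 1\{W(y|x)>0\}$. For the metric $q'$ and $\theta=(-\log2,0)$, the function $g_\theta$ equals $\frac12P_N(j)$ at the output $(1,j)$, and $\frac34\,2^uP_N(j)$ at the output $(0,j)$. It is bounded, and
$$
\lim_{\rho\downarrow0}-\frac1\rho\log\mathbb E[g_\theta^\rho]=\mathbb E[-\log g_\theta]=H(N)+\tfrac34\log\tfrac43 .
$$
Lemma 1, applied to $q'$, gives exponential decay at all smaller rates. Since $\frac34\log\frac43>0.215$ and $\frac14\log2<0.174$, the result follows. ∎

In this example, the heavy tails make the cost useless in (2). However, a competitor cannot visit those tails even once without losing to the transmitted codeword.

### C. Examples

*1) Maximum-likelihood decoding.* Suppose that $W$ has a density with respect to a measure $\nu$, and take $q=W$. The expectation in (3) is then
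$$
\int\Big(\int f_1\,dQ\Big)\Big(\int f_2\,dQ\Big)^\rho d\nu,
$$
where $f_1=W^{1-s\rho}e^{(r-\rho\bar r)\cdot a}$ and $f_2=W^se^{\bar r\cdot a}$ on $\{W>0\}$. By Hölder's inequality, this is minimized for given $r$ at $s=\frac1{1+\rho}$ and $\bar r=\frac r{1+\rho}$. Hence
$$
E_0(\rho)=\sup_{r\in\mathbb R^L}-\log\int\Big(\int W(y|x)^{\frac1{1+\rho}}e^{r\cdot a(x)}Q(dx)\Big)^{1+\rho}\nu(dy).
$$
Theorem 1 therefore shows that Gallager's cost-constrained bound [2, Ch. 7], with multipliers of either sign allowed, is exact for his ensemble at all rates.

*2) Nearest-neighbor decoding.* Let $Q=\mathcal N(0,P)$, $a(x)=x^2-P$ and $q(x,y)=e^{-(y-x)^2}$. Let $Y=X+N$, where $N$ has a positive density and $I(X;Y)<\infty$. Then (C1) holds. With $\kappa=1+2P(s-\bar r)$, we have $g_\theta=\infty$ for $\kappa\le0$, and otherwise
$$
g_\theta(x,y)=\kappa^{-1/2}\exp\Big((s-\bar r)x^2-2sxy+\frac{2Ps^2y^2}{\kappa}\Big).
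$$
Substituting into (3) gives the exact exponent for every such noise law.

Suppose further that $\mathbb E[e^{tN^2}]=\infty$ for all $t>0$, as for Laplace noise. The expectation in (3) is then infinite when $s,\rho>0$. When $s=0$, it is at least one by Jensen's inequality. The error probability thus fails to decay exponentially at any positive rate.

## IV. Conclusion

We have shown that the known rate and exponent of cost-constrained random coding are exact on general alphabets under either (C1) or (C2), and that some such condition is necessary. Our converses require the window to exceed a fixed size, and under (C2) alone we have shown only that the error probability stays bounded away from zero above $I_{\rm cost}$. It would be of interest to (i) determine the exact exponent when both conditions fail; and (ii) extend the method to expurgated and multi-user ensembles.

## Appendix A: Local Estimates and Proof of Lemma 1

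Let $(X_i,\omega_i)$ be i.i.d. with $X_i\sim Q$, where $\omega_i$ denotes any additional variables. Write $S_m=\sum_{i\le m}a(X_i)$.

**Lemma 2** (Local Estimates). *There exists $\delta_0$ such that the following hold for every $C_0>0$ and every bounded window $\mathcal W$ containing a ball of radius $\delta_0$.*

*(a) $\sup_u\mathbb P[S_m-u\in\mathcal W]=O(m^{-L/2})$.*

*(b) $\mathbb P[S_m-u\in\mathcal W]=\Omega(m^{-L/2})$, uniformly over $\|u\|\le C_0\sqrt m$.*

*(c) Conditioned on $S_m-u\in\mathcal W$, the weak law of large numbers holds for any integrable function of $(X_i,\omega_i)$, over any block of indices in $\{1,\dots,m\}$ whose length tends to infinity. The convergence is uniform over $\|u\|\le C_0\sqrt m$.*

*Proof.* The case $L=0$ is trivial. Let $\chi$ be the characteristic function of $a(X)$. Choose $\tau,b>0$ such that $|\chi(t)|\le e^{-b\|t\|^2}$ for $\|t\|\le\tau$. Let $K$ be a Schwartz function whose Fourier transform is supported in this ball. By Fourier inversion and dominated convergence, uniformly in $u$,
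$$
m^{L/2}\,\mathbb E[K(S_m-u)]=\phi(u/\sqrt m)\int K+o(1),\tag{4}
$$
where $\phi$ is the centered Gaussian density with the covariance of $a(X)$.

Choose such a function $K_0\ge0$ with $K_0(0)>0$. Finitely many translates of a multiple of $K_0$ have a sum that dominates the indicator of $\mathcal W$, and (a) follows.

Next, (4) also applies to $K(z)=(\delta_0^2-\|z\|^2)K_0(z)$. For large $\delta_0$, this function has a positive integral. It is also at most a constant times $\mathbb 1\{\|z\|\le\delta_0\}$, which proves (b).

Finally, consider an event depending on at most $\lceil m/2\rceil$ indices. Apply (a) to the sum over the other indices, and (b) to $S_m$. This shows that conditioning increases the probability of the event by at most a constant factor. Splitting the block into two halves gives (c). ∎

*Proof of Lemma 1.* Suppose that $\boldsymbol x,\bar{\boldsymbol x}\in\mathcal D_n$ and $q^n(\bar{\boldsymbol x},\boldsymbol y)\ge q^n(\boldsymbol x,\boldsymbol y)>0$. Then $\sum_i\theta\cdot\Delta(x_i,y_i,\bar x_i)\ge-\|\bar r\|\operatorname{diam}\mathcal W$. Markov's inequality and Lemma 2(b) give
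$$
\pi(\boldsymbol x,\boldsymbol y)\le O(n^{L/2})\prod_i g_\theta(x_i,y_i).
$$
The claim on the rate follows from Lemma 2(c). For the exponent, use $\min\{1,t\}\le t^\rho$ and $\mathbb 1\{\boldsymbol x\in\mathcal D_n\}\le O(1)\,e^{r\cdot a^n(\boldsymbol x)}$, and take the expectation under $P_0^n$. ∎

## Appendix B: The Moves Available to a Competitor

### A. Reduction to a Subspace

We construct sets $\mathcal A_i\subseteq\mathcal X\times\mathcal Y$ and subspaces $V_i\subseteq\mathbb R^{L+1}$ with two properties: $P_0(\mathcal A_i)=1$, and $\Delta(x,y,\bar x)\in V_i$ whenever $(x,y),(\bar x,y)\in\mathcal A_i$. Start with $\mathcal A_0=\{q>0\}$ and $V_0=\mathbb R^{L+1}$.

Suppose that some $\theta_i\in\Theta$, not orthogonal to $V_i$, satisfies $\theta_i\cdot\Delta(X,Y,\overline X)\le0$ almost surely on $\{(\overline X,Y)\in\mathcal A_i\}$. Let $X'$ be a conditionally independent copy of $X$ given $Y$. Since $I(X;Y)<\infty$, the law of $(X,Y,X')$ is absolutely continuous with respect to $P_0\times Q$. Hence $\theta_i\cdot\Delta(X,Y,X')\le0$ almost surely, and exchanging $X$ and $X'$ shows that equality holds. It follows that $\theta_i\cdot\psi(X,Y)=w_i(Y)$ almost surely for some measurable $w_i$. We set
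$$
\mathcal A_{i+1}=\{(x,y)\in\mathcal A_i:\theta_i\cdot\psi(x,y)=w_i(y)\},\qquad V_{i+1}=V_i\cap\theta_i^\perp .
$$

The dimension drops at each step, so the process stops at some pair $(\mathcal A,V)$. Under (C1), it stops immediately and $V=\mathbb R^{L+1}$. We write $\mathcal A_y=\{\bar x:(\bar x,y)\in\mathcal A\}$, and let $g^{\mathcal A}_\theta$ denote $g_\theta$ with the integral restricted to $\mathcal A_y$. Let $d=(0,-1)\in\mathbb R^{L+1}$.

**Lemma 3** (Reduction).

*(a) Let $\lambda$ be a linear functional on $V$, with $\lambda(d)\le0$ in the case that $d\in V$. Then $\lambda(z)=\theta\cdot z$ on $V$ for some $\theta\in\Theta$. If $\lambda\neq0$, then with positive probability we have $\overline X\in\mathcal A_Y$ and $\lambda(\Delta)>0$.*

*(b) Under (C1) or (C2), for all $\theta\in\Theta$, $r\in\mathbb R^L$ and $\rho\in(0,1]$,*
$$
\mathbb E[-\log g^{\mathcal A}_\theta]\le I_{\rm cost},\qquad-\log\mathbb E\big[e^{r\cdot a(X)}(g^{\mathcal A}_\theta)^\rho\big]\le E_0(\rho).
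$$

*Proof.* (a) Represent $\lambda$ by any vector $\theta$. If $d\in V$, its last coordinate is $-\lambda(d)\ge0$. If $d\notin V$, then some $\theta_i$ has a positive last coordinate, and we add a large multiple of that $\theta_i$ to $\theta$. The second claim is the stopping rule of the construction.

(b) Under (C1), there is nothing to prove. Under (C2), $g_\theta$ is almost surely finite, and so $g^{\mathcal A_i}_{\theta+t\theta_i}\downarrow g^{\mathcal A_{i+1}}_\theta$ almost surely as $t\to\infty$. Moreover, $[\log g_\theta]^+$ is integrable, and
$$
\mathbb E[e^{r\cdot a(X)}g_\theta^\rho]\le\big(\mathbb E[e^{r\cdot a(X)/\rho}g_\theta]\big)^\rho<\infty .
$$
Both expectations therefore converge, by monotone and dominated convergence respectively. The claim follows by induction on $i$. ∎

### B. Imitating the Transmitted Symbol

For $(x,y),(\bar x,y)\in\mathcal A$, we call $z\in V$ an *available increment* if $z=\Delta(x,y,\bar x)+td$ for some $t\ge0$. An available increment thus records the change in cost exactly, and may understate the change in log-metric.

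If $d\notin V$, the only available increment is $\Delta$ itself. In this case, the map $z\mapsto z_a$ is injective on $V$, so $\|z\|\le\kappa\|z_a\|$ on $V$ for some $\kappa\ge1$. If $d\in V$, we put $\kappa=1$.

Let $\mathcal S_\gamma(x,y)$ be the set of $\bar x\in\mathcal A_y$ having an available increment of norm at most $\gamma$. Whenever we need an increment close to a given point, we take the closest one, which is a measurable choice.

**Lemma 4** (Imitation). *For every $\gamma>0$, we have $\mathbb E[-\log Q(\mathcal S_\gamma(X,Y))]<\infty$.*

*Proof.* Partition $\mathbb R^L$ into congruent cubes of diameter $\gamma/\kappa$. Let $c(x)$ be the cube containing $a(x)$, and let $p_c=\mathbb P[c(X)=c]$. The entropy $H(c(X))$ is finite, because $a(X)$ has finite variance. For $(x,y)\in\mathcal A$, define
$$
u(x,y)=Q\{\bar x\in\mathcal A_y:\ c(\bar x)=c(x),\ q(\bar x,y)\ge q(x,y)\}.
$$
The set in braces is contained in $\mathcal S_\gamma(x,y)$. To see this, use the increment $(\Delta_a,0)$ if $d\in V$, and $\Delta$ otherwise.

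Fix $y$ and $c$, and let $\sigma$ be the restriction of $Q$ to $\{x\in\mathcal A_y:c(x)=c\}$. Then $u(x,y)$ is an upper tail mass of $q(\cdot,y)$ under $\sigma$. Hence $\sigma\{u\le t\}\le t$, and $\int u^{-1/2}d\sigma\le2$. Summing over $c$ gives
$$
\int_{\mathcal A}p_{c(x)}\,u(x,y)^{-1/2}\,Q(dx)P_Y(dy)\le2 .
$$
The Donsker–Varadhan inequality now yields
$$
\tfrac12\mathbb E[-\log u(X,Y)]\le I(X;Y)+H(c(X))+\log2 . \qquad∎
$$

For $\theta\in\Theta$, we have $g_\theta\ge g^{\mathcal A}_\theta\ge e^{-\|\theta\|}Q(\mathcal S_1)$. The positive parts of $-\log g_\theta$ and $-\log g^{\mathcal A}_\theta$ are therefore integrable, so the expectations in (2) and Lemma 3(b) are well defined.

## Appendix C: Duality

A *plan* consists of a law $\Pi$ for $(X,Y,\overline X)$ and a bounded function $Z(x,y,\bar x)$ such that:

- $\Pi$-almost surely, $(X,Y),(\overline X,Y)\in\mathcal A$ and $Z$ is an available increment;
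- $\mathbb E_\Pi\|a(X)\|^2<\infty$;
- $D_1=D(\Pi_{XY}\|P_0)$ and $D_2=D(\Pi\|\Pi_{XY}\times Q)$ are finite.

A plan is *faithful* if $\Pi_{XY}=P_0$.

Plans can be mixed by mixing the laws and averaging the two functions $Z$ with the corresponding Radon–Nikodym weights. Under mixing, $\mathbb E_\Pi[a(X)]$ and $\mathbb E_\Pi[Z]$ are affine, while $D_1$ and $D_2$ are convex. If $d\in V$, we may also add any non-negative multiple of $d$ to $Z$.

By Lemma 4, any $\Pi_{XY}$ having a bounded density with respect to $P_0$ extends to a plan with $\|Z\|\le\gamma$, by drawing $\overline X$ from $Q$ conditioned on $\mathcal S_\gamma(X,Y)$. We call this an *imitation plan*.

**Lemma 5** (Duality). *Under (C1) or (C2),*
$$
\inf\{D_2:\ \text{faithful plans with }\mathbb E_\Pi[Z]=0\}\le I_{\rm cost},\tag{5}
$$
$$
\inf\{D_1+[D_2-R]^+:\ \text{plans with }\mathbb E_\Pi[a(X)]=0,\ \mathbb E_\Pi[Z]=0\}\le E_r(R).\tag{6}
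$$

*Proof.* We proceed in three steps.

**Step 1 (Interior points).** We claim that $0$ is interior, within $V$, to the convex set of values of $\mathbb E_\Pi[Z]$ over faithful plans. Otherwise, some nonzero functional $\lambda$ on $V$ is non-positive on this set. If $d\in V$, adding multiples of $d$ to $Z$ shows that $\lambda(d)\le0$.

By Lemma 3(a), there exist $\eta>0$ and a set $\mathcal B\subseteq\mathcal A$ with $P_0(\mathcal B)>0$ such that, for $(x,y)\in\mathcal B$, the set
$$
\{\bar x\in\mathcal A_y:\lambda(\Delta)\ge\eta,\ \|\Delta\|\le1/\eta\}
$$
has $Q$-measure at least $\eta$. Draw $\overline X$ from $Q$ conditioned on this set when $(X,Y)\in\mathcal B$, and imitate otherwise. The resulting faithful plan has $\lambda(\mathbb E_\Pi[Z])\ge\eta P_0(\mathcal B)-\|\lambda\|\gamma$. This is positive for small $\gamma$, which is a contradiction.

Similarly, $0$ is interior in $\mathbb R^L\times V$ to the set of values of $(\mathbb E_\Pi[a(X)],\mathbb E_\Pi[Z])$ over all plans. Indeed, suppose that $(r,\lambda)$ is non-positive on this set. Faithful plans force $\lambda=0$. If $r\neq0$, an imitation plan with $P_0$ conditioned on $\{r\cdot a(X)>0\}$ gives a contradiction.

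In each of (5) and (6), the infimum is a non-negative convex function of the constrained means. We have just shown that it is finite near $0$, so it has a subgradient there.

**Step 2 (Proof of (5)).** Let $h$ be the infimum in (5). By Step 1, there exists $\lambda$ such that $D_2-\lambda(\mathbb E_\Pi[Z])\ge h$ for all faithful plans. As before, $\lambda(d)\le0$ if $d\in V$, so $\lambda$ is represented by some $\theta\in\Theta$.

For $T\ge1$, let $Z_T=(\Delta_a,\min\{\Delta_q,T\})$ if $d\in V$, and $Z_T=\Delta$ otherwise. Define
$$
\mathcal M_T(x,y)=\{\bar x\in\mathcal A_y:\|\Delta_a\|\le T,\ \Delta_q\ge-T\},\qquad G_T(x,y)=\int_{\mathcal M_T(x,y)}e^{\theta\cdot Z_T}dQ .
$$
The function $Z_T$ is bounded on $\mathcal M_T$, and $\mathcal M_T\supseteq\mathcal S_1$. Hence $G_T$ is bounded, and $\log G_T$ is integrable by Lemma 4. Moreover, $G_T\uparrow g^{\mathcal A}_\theta$ as $T\to\infty$.

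Let $\overline X$ have conditional density $e^{\theta\cdot Z_T}/G_T$ with respect to $Q$ on $\mathcal M_T$, and take $Z=Z_T$. Then
$$
D_2=\theta\cdot\mathbb E_\Pi[Z]-\mathbb E_\Pi[\log G_T].\tag{7}
$$
For the faithful plan of this form, we obtain $h\le\mathbb E[-\log G_T]$. Monotone convergence and Lemma 3(b) give (5).

**Step 3 (Proof of (6)).** Now let $h$ be the infimum in (6). By Step 1, there exist $r$ and $\lambda$ such that $\max\{F_0,F_1\}\ge h$ for all plans, where
$$
F_\rho=D_1+\rho(D_2-R)-r\cdot\mathbb E_\Pi[a(X)]-\lambda(\mathbb E_\Pi[Z]).
$$
Again, $\lambda(d)\le0$ if $d\in V$. The set of points in $\mathbb R^2$ that dominate $(F_0,F_1)$ for some plan is convex, and it is disjoint from $(-\infty,h)^2$. A separating line gives a single $\rho\in[0,1]$ such that $F_\rho\ge h$ for all plans.

If $\rho=0$, faithful imitation plans with $\gamma\to0$ give $h\le0\le E_r(R)$.

If $\rho>0$, represent $\lambda/\rho$ by $\theta\in\Theta$, and use the conditional law from Step 2. Give $\Pi_{XY}$ the following bounded density with respect to $P_0$:
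$$
\frac1{N_T}\mathbb 1\{\|a(x)\|\le T\}\,e^{r\cdot a(x)}G_T(x,y)^\rho ,
$$
where $N_T$ is the normalizing constant, which is positive for large $T$. Then
$$
D_1=r\cdot\mathbb E_\Pi[a(X)]+\rho\,\mathbb E_\Pi[\log G_T]-\log N_T .
$$
Together with (7), this gives $h\le F_\rho=-\log N_T-\rho R$. Letting $T\to\infty$ and applying Lemma 3(b) proves (6). ∎

## Appendix D: Steering into the Window

Let $\mathcal Z\subseteq V$ be the support of the law of $\Delta(X,Y,\overline X)$ on the event $\{\overline X\in\mathcal A_Y\}$, together with $d$ if $d\in V$. By Lemma 3(a), every unit vector $e\in V$ satisfies $e\cdot z<0$ for some $z\in\mathcal Z$. By compactness, there exist $z_1,\dots,z_k\in\mathcal Z$ and $\gamma>0$ such that
$$
\min_j\,p\cdot z_j\le-3\gamma\|p\|\qquad\text{for all }p\in V.\tag{8}
$$
If $V=\{0\}$, we take $k=1$, $z_1=0$ and $\gamma=1$.

There exist $\eta>0$ and sets $\mathcal B_j\subseteq\mathcal A$ with $P_0(\mathcal B_j)>0$ having the following property: for $(x,y)\in\mathcal B_j$, the symbols $\bar x\in\mathcal A_y$ with an available increment within $\gamma$ of $z_j$ form a set of $Q$-measure at least $\eta$. This follows from the definition of the support, or from Lemma 4 in the case $z_j=d$. Define
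$$
\beta=\frac{\min_jP_0(\mathcal B_j)}{2k},\qquad\mathcal S=\mathcal S_{\beta\gamma/2},\qquad H_0=\mathbb E[-\log Q(\mathcal S(X,Y))].
$$

We call a block of $m$ pairs $(x_i,y_i)\in\mathcal A$ *regular* if each $\mathcal B_j$ contains at least $k\beta m$ of them, and
$$
\sum_i-\log Q(\mathcal S(x_i,y_i))\le m(H_0+1).
$$
Both requirements are consequences of the weak law of large numbers under $P_0$.

**Lemma 6** (Steering). *There exist constants $c$ and $C_1$ such that the following holds for all large $m$. Fix a regular block, and fix $v\in V$ with $\|v\|\le\beta\gamma m/4$. With probability at least $e^{-C_1m}$, a sequence drawn from $Q^m$ has available increments $\zeta_1,\dots,\zeta_m$ satisfying $\|v+\sum_i\zeta_i\|\le c$.*

*Proof.* Divide the indices into $t=\lfloor\beta m\rfloor$ rounds, each of size at most $2/\beta$. We arrange that each round contains $k$ distinct designated indices, whose pairs lie in $\mathcal B_1,\dots,\mathcal B_k$ respectively. Regularity allows these to be chosen greedily.

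Reveal the sequence one round at a time. Let $p$ be the sum of $v$ and the increments from the earlier rounds, and let $j$ be the first index attaining the minimum in (8). At the $j$-th designated index, we require an increment within $\gamma$ of $z_j$. At every other index of the round, we require $\bar x_i\in\mathcal S(x_i,y_i)$. By independence, all of the requirements are met with probability at least $\eta^te^{-m(H_0+1)}\ge e^{-C_1m}$.

When they are met, the total increment $w$ of a round is within $2\gamma$ of $z_j$. Hence
$$
p\cdot w\le-\gamma\|p\|,\qquad\|w\|\le C:=\max_j\|z_j\|+2\gamma .
$$
If $\|p\|\ge C^2/\gamma$, then
$$
\|p+w\|^2\le\|p\|^2-\gamma\|p\|\le(\|p\|-\gamma/2)^2 .
$$
Otherwise, $\|p+w\|\le c:=C^2/\gamma+C$. After $t$ rounds, the norm is therefore at most $\max\{\|v\|-t\gamma/2,\,c\}$, which equals $c$ for large $m$. ∎

## Appendix E: Proofs of Theorems 1 and 2

Choose $v_0\in V$ with last coordinate $c$. If the last coordinate vanishes identically on $V$, take $v_0=0$ instead. Set
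$$
\delta_1=\delta_0+\|v_0\|+c,
$$
and suppose that $\mathcal W$ contains the ball of radius $\delta_1$ about some point $u_0$. We call $\boldsymbol x$ *centered* if $\|a^n(\boldsymbol x)-u_0\|\le\delta_0$.

### A. A Lower Bound on the Pairwise Error Probability

Fix a plan with $\mathbb E_\Pi[Z]=0$, and let $f(\bar x|x,y)$ be its conditional density with respect to $Q$. Fix $\epsilon\in(0,\frac12)$. We refer to the last $m=\lceil\epsilon n\rceil$ coordinates as the suffix, and to the others as the prefix.

Given a prefix of pairs in $\mathcal A$, draw the symbols $\overline X_i$ independently from $f(\cdot|x_i,y_i)$. We call the prefix *typical* if, with probability at least $\frac12$, the increments $Z_i=Z(x_i,y_i,\overline X_i)$ are available and
$$
\Big\|\sum_iZ_i\Big\|\le\frac{\beta\gamma m}8,\qquad\sum_i\log f(\overline X_i|x_i,y_i)\le n(D_2+\epsilon).\tag{9}
$$
By the weak law of large numbers and Markov's inequality, an i.i.d. prefix drawn from $\Pi_{XY}$ is typical with probability approaching one.

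We claim that, for large $n$, if $\boldsymbol x$ is centered, the prefix is typical and the suffix is regular, then
$$
\pi(\boldsymbol x,\boldsymbol y)\ge\tfrac12e^{-n(D_2+\epsilon)-C_1m}.\tag{10}
$$

To prove this, draw a competitor from $Q^n$. By a change of measure, its prefix satisfies (9), with available increments, with probability at least $\frac12e^{-n(D_2+\epsilon)}$. Given such a prefix, apply Lemma 6 to the suffix with $v=\sum_iZ_i-v_0$. With conditional probability at least $e^{-C_1m}$, the sum $z$ of all $n$ increments satisfies $\|z-v_0\|\le c$.

On this event we have $z_q\ge0$, and so $q^n(\bar{\boldsymbol x},\boldsymbol y)\ge q^n(\boldsymbol x,\boldsymbol y)$. We also have
$$
\|a^n(\bar{\boldsymbol x})-u_0\|=\|a^n(\boldsymbol x)-u_0+z_a\|\le\delta_1,
$$
so that $\bar{\boldsymbol x}\in\mathcal D_n$. Conditioning on $\mathcal D_n$ can only increase the probability of such an event, and (10) follows.

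Under (C1), we have $V=\mathbb R^{L+1}$. We may then replace $v_0$ by $(u_0-a^n(\boldsymbol x),c)$, which is uniformly bounded on $\mathcal D_n$. In this case, (10) holds for all $\boldsymbol x\in\mathcal D_n$, whether centered or not.

### B. Proof of Theorem 1

Fix any plan that is feasible in (6). Let $\mathcal G$ be the set of typical prefixes that also satisfy
$$
\Big\|\sum_ia(x_i)\Big\|\le C_2\sqrt n,\qquad\sum_i\log\frac{d\Pi_{XY}}{dP_0}(x_i,y_i)\le n(D_1+\epsilon).
$$
Since $\mathbb E_\Pi[a(X)]=0$ and the variance is finite, we can choose $C_2$ so that $\mathcal G$ has probability at least $\frac12$ under $\Pi_{XY}^{\,n-m}$ for large $n$. Its probability under $P_0^{\,n-m}$ is then at least $\frac12e^{-n(D_1+\epsilon)}$.

Given a prefix in $\mathcal G$, the codeword is centered exactly when the cost of the suffix lies within $\delta_0$ of a specified point of norm $O(\sqrt m)$. By Lemma 2(b) and (c), a suffix drawn from $P_0^m$ is regular and has this property with probability $\Omega(n^{-L/2})$.

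Centered sequences belong to $\mathcal D_n$, so these probabilities remain lower bounds under the ensemble. Combining them with (1) and (10) gives
$$
\bar p_e(n,R)\ge\Omega(n^{-L/2})\,e^{-n(D_1+\epsilon)}\min\big\{1,\ e^{n(R-D_2-\epsilon)-C_1m}\big\}.
$$
The constant $C_1$ does not depend on $\epsilon$. Letting $n\to\infty$ and then $\epsilon\to0$, we obtain
$$
\limsup_{n\to\infty}-\frac1n\log\bar p_e(n,R)\le D_1+[D_2-R]^+ .
$$
Taking the infimum over plans, the theorem follows from (6) and Lemma 1. ∎

### C. Proof of Theorem 2

Let $R>I_{\rm cost}$. By (5), there exists a faithful plan with $\mathbb E_\Pi[Z]=0$ and $D_2<R$. Choose $\epsilon$ such that $D_2+(1+C_1)\epsilon<R$.

Apply Lemma 2(c) with $\omega_i=(Y_i,\overline X_i)$ generated according to this plan. Together with Markov's inequality, it shows that under the ensemble, the prefix is typical and the suffix is regular with probability approaching one. Wherever (10) holds, $(M-1)\pi$ grows exponentially, and so the conditional error probability in (1) tends to one.

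Under (C1), no centering is needed, and hence $\bar p_e(n,R)\to1$. Under (C2), Lemma 2(a) and (b) show that the transmitted codeword is centered with probability bounded away from zero, and hence $\liminf_n\bar p_e(n,R)>0$. ∎
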